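\documentclass[draftcls, 12pt, onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,bm}

\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{proposition}[theorem]{\indent Proposition}
\newtheorem{definition}{\indent Definition}[section]
\newtheorem{example}{\indent Example}[section]

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\Rm}{\mathfrak{R}^{-}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}

\title{A Short Proof of Polytope Equivalence for Linear-Programming
Decoding of Nonbinary Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given for the theorem of Flanagan, Skachek,
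Byrne and Greferath that their high-density polytope for linear-programming
(LP) decoding over finite rings is equivalent to their local-codeword
polytope. The proof rests on one observation: a left inverse of an incidence
matrix is still a left inverse after its entries are rounded down. No flow
algorithm, matching theorem, cycle or determinant is used. The same observation
is shown to give the equivalence of the cascaded polytope. It is also shown
that one of the original constraints needs a small repair when the
parity-check matrix contains zero divisors, and the statement without this
repair is proved in every case in which it is true.

\textbf{Keywords:}
Linear-programming decoding, codes over rings, high-density polytope,
integral polytopes.
\end{abstract}

\section{Introduction}

\emph{Linear-programming} (LP) decoding of binary linear codes was developed
in~\cite{Feldman}. The basic relaxation has one variable for each local
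codeword, so its size is exponential in the check degree. For dense
parity-check matrices, an equivalent \emph{high-density polytope} was given
there, based on the description of the parity polytope in~\cite{Yannakakis}.

In~\cite{FSBG}, Flanagan, Skachek, Byrne and Greferath carried this theory over
to codes over finite rings. They defined a local-codeword polytope $\cQ$, and a
high-density polytope $\cU$ whose size is polynomial in the check degree for a
fixed ring. The theorem which they call the main
result~\cite[Theorem~8.2]{FSBG} (see also~\cite{SFBG}) states that $\cU$ and
$\cQ$ have the same projection onto the symbol variables. Their proof clears
denominators and extracts words one at a time. Each extraction uses a maximum
flow, a minimum-cut estimate, and a rerouting of the flow through certain
critical vertices. A further construction converts the extracted words into
local codewords.

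A shorter proof can be assembled from standard tools. The weights in $\cU$ are
separated as in disjunctive programming~\cite{Balas}, and what remains is a
transportation polytope. Its integrality follows from total
unimodularity~\cite{HK}, \cite[Chapter~19]{Schrijver-LP}. It also follows from
the Birkhoff--von Neumann theorem~\cite{Birkhoff} by replicating symbols, as
was done for multipermutation codes in~\cite{LD}. These results, however,
contain the whole difficulty (see Example~\ref{ex:birkhoff}), so their proofs
must be counted as part of the argument. The usual proofs apply a matching
theorem, construct an even cycle of fractional entries, count nonzero entries
in order to delete a row and recurse, or evaluate minors by induction and apply
Cramer's rule. Short versions may be found in~\cite{Hurlbert},
\cite[Section~2]{Koehl} and \cite[Chapter~18]{Schrijver-CO}.

In this work, that step is replaced by a single implication. If each column of
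$B$ has at most one entry $+1$, at most one entry $-1$, and zeros elsewhere,
then
\[
LB = I \quad \Longrightarrow \quad \fl{L} B = I \; ,
\]
where $\fl{L}$ is obtained by rounding down every entry of $L$. The reason is
that two numbers which differ by an integer have the same fractional part. The
argument applies directly to the real variables of $\cU$, so there are no
denominators to clear, no symbols to replicate and no words to convert. The
only fact taken from linear algebra is that a matrix with independent columns
has a left inverse.

The integrality statement so obtained (Proposition~\ref{prop:round}) is
classical, and the ideas behind its proof have precedents. Rounding of node
potentials is a familiar device on the dual side of network problems; see for
instance~\cite{BTV}. In~\cite{BS}, bipartite incidence matrices are treated by
proving integrality for the transposed system and returning through total
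unimodularity. The principle that integer dual multipliers force integer
vertices underlies total dual integrality~\cite{EG}. Our contribution is the
shortcut of rounding a left inverse, which we have not seen elsewhere, and the
resulting proof of the equivalence theorem.

All finite rings and all parity-check matrices are covered. When the matrix
contains zero divisors, one constraint as printed in~\cite{FSBG} omits some
variables, and the theorem can then fail. We prove the theorem with this
constraint repaired, and deduce the printed version whenever it is true. Over
fields the two versions are identical.

Sections~\ref{sec:general} and~\ref{sec:lp} recall the notation and the polytope
$\cQ$. The rounding argument appears in Section~\ref{sec:properties}, and the
main theorem is proved in Section~\ref{sec:alternative}.
Section~\ref{sec:cascaded}, which is not needed for the main theorem, applies
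the same argument to the cascaded polytope of~\cite{FSBG}.
Section~\ref{sec:future} closes with a question.

\section{General Settings}
\label{sec:general}

We follow the notation of~\cite{FSBG}. Throughout, $\R$ is a finite ring with
$q$ elements, and $\Rm = \R \setminus \{0\}$. The parity-check matrix $\cH$ has
entries in $\R$, rows indexed by $\cJ = \{1,\ldots,m\}$ and columns indexed by
$\cI = \{1,\ldots,n\}$. Row $j$ has support $\cI_j$, of size $d_j$. A zero row
places no condition on the symbols in any of the programs below, so we assume
$d_j \ge 1$. The \emph{local codewords} of check $j$ are the elements of
\[
\cC_j = \Big\{ \bm{b} \in \R^{\cI_j} \; : \;
\sum_{i \in \cI_j} b_i \cH_{j,i} = 0 \Big\} \; .
\]

\section{The Linear-Programming Decoder}
\label{sec:lp}

The decoder minimizes a linear cost function of the \emph{symbol variables}
$\bm{f} = (f_i^{(\beta)})_{i \in \cI,\, \beta \in \Rm}$, whose coefficients are
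the channel log-likelihood ratios. The feasible set $\cQ$ consists of the pairs
$(\bm{f},\bm{w})$ such that, for every $j \in \cJ$,
\begin{equation}
\forall \bm{b} \in \cC_j, \quad w_{j,\bm{b}} \ge 0 \; , \qquad
\sum_{\bm{b} \in \cC_j} w_{j,\bm{b}} = 1 \; ,
\label{eq:Q1}
\end{equation}
and
\begin{equation}
\forall i \in \cI_j, \; \forall \beta \in \Rm, \qquad
f_i^{(\beta)} = \sum_{\bm{b} \in \cC_j, \; b_i = \beta} w_{j,\bm{b}} \; .
\label{eq:Q2}
\end{equation}
Thus $\bm{w}_j = (w_{j,\bm{b}})_{\bm{b} \in \cC_j}$ is a probability
distribution on $\cC_j$ under which $\Pr(b_i = \beta) = f_i^{(\beta)}$.

A bar will denote projection onto the symbol variables; for example,
$\bar{\cQ}$ is the set of $\bm{f}$ which extend to a point of $\cQ$. Since the
cost depends only on $\bm{f}$, two polytopes with the same projection have the
same optimal cost and the same optimal vectors $\bm{f}$.

\section{Polytope Properties}
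\label{sec:properties}

In this section, vectors are columns, and a vector is called \emph{integral} if
its entries are integers.

\begin{definition}
A matrix is of \emph{incidence type} if each of its columns has at most one
entry $+1$, at most one entry $-1$, and all other entries zero.
\end{definition}

\begin{proposition}
\label{prop:round}
Let $A$ be of incidence type, let $\bm{r}$ be integral, and suppose that
$\cP = \{ \bm{x} \ge \bm{0} : A\bm{x} = \bm{r} \}$ is bounded. Then every
$\bm{x} \in \cP$ is a convex combination of integral points of $\cP$.
\end{proposition}

\begin{IEEEproof}
We use induction on the size of the support $E$ of $\bm{x}$. If $E$ is empty,
then $\bm{x}$ is integral. Otherwise, let $B$ consist of the columns of $A$
indexed by $E$, so that $B \bm{x}_E = \bm{r}$.
\begin{itemize}
\item
Suppose that the columns of $B$ are dependent. Choose $\bm{y} \ne \bm{0}$,
vanishing outside $E$, with $A\bm{y} = \bm{0}$. Move from $\bm{x}$ in each of
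the directions $\pm\bm{y}$ until some coordinate in $E$ reaches zero, as it
must because $\cP$ is bounded. Then $\bm{x}$ lies between two points of $\cP$
with smaller support, and the induction hypothesis applies to both.
\item
Suppose that the columns of $B$ are independent. Choose a real matrix $L$ with
$LB = I$. Each entry of $LB$ has the form $s - t$, where each of $s,t$ is an
entry of $L$ or zero, and the corresponding entry of $\fl{L}B$ is
$\fl{s} - \fl{t}$. These are equal, because $s-t$ is an integer. Hence
$\fl{L}B = I$, and
\[
\bm{x}_E = \fl{L} B \bm{x}_E = \fl{L}\, \bm{r} \; .
\]
So $\bm{x}$ itself is integral.
\end{itemize}
\end{IEEEproof}

\begin{example}
The following matrices satisfy $LB = \fl{L}B = I$:
\[
B = \begin{pmatrix} 1 & 1 \\ -1 & 0 \\ 0 & -1 \end{pmatrix} , \qquad
L = \frac{1}{3} \begin{pmatrix} 1 & -2 & 1 \\ 1 & 1 & -2 \end{pmatrix} , \qquad
\fl{L} = \begin{pmatrix} 0 & -1 & 0 \\ 0 & 0 & -1 \end{pmatrix} .
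\]
\end{example}

\section{High-Density Polytope Representation}
\label{sec:alternative}

\subsection{The Polytope and its Equivalence to $\cQ$}

For $j \in \cJ$, the \emph{type} $\bm{\kappa}_j(\bm{b})$ of a word
$\bm{b} \in \R^{\cI_j}$ is the vector $\bm{k} = (k_\alpha)_{\alpha \in \Rm}$ in
which $k_\alpha$ counts the positions $i \in \cI_j$ with
$b_i \cH_{j,i} = \alpha$. Let
\[
\cT_j = \Big\{ \bm{k} \in \mathbb{Z}_{\ge 0}^{q-1} \; : \;
\sum_{\alpha \in \Rm} k_\alpha \alpha = 0 \mbox{ in } \R, \quad
\sum_{\alpha \in \Rm} k_\alpha \le d_j \Big\} \; .
\]
Collecting equal terms in the parity-check sum gives
\begin{equation}
\bm{b} \in \cC_j \quad \Longleftrightarrow \quad
\bm{\kappa}_j(\bm{b}) \in \cT_j \; .
\label{eq:type}
\end{equation}
No other property of $\cT_j$ will be used, so vectors which are not the type of
any word may be kept in $\cT_j$ or discarded.

The polytope $\cU$ consists of the triples $(\bm{f},\bm{\sigma},\bm{z})$ such
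that, for every $j \in \cJ$,
\begin{align}
\forall i \in \cI_j, \; \forall \beta \in \Rm, \qquad
& f_i^{(\beta)} = \sum_{\bm{k} \in \cT_j} z_{i,j,\bm{k}}^{(\beta)} \; ,
\label{eq:U1} \\
& \sum_{\bm{k} \in \cT_j} \sigma_{j,\bm{k}} = 1 \; ,
\label{eq:U2} \\
\forall \bm{k} \in \cT_j, \; \forall \alpha \in \Rm, \qquad
& \sum_{(i,\beta) \,:\, \beta \cH_{j,i} = \alpha} z_{i,j,\bm{k}}^{(\beta)}
= k_\alpha \sigma_{j,\bm{k}} \; ,
\label{eq:U3} \\
\forall i \in \cI_j, \; \forall \bm{k} \in \cT_j, \; \forall \beta \in \Rm,
\qquad
& z_{i,j,\bm{k}}^{(\beta)} \ge 0 \; ,
\label{eq:U4} \\
\forall i \in \cI_j, \; \forall \bm{k} \in \cT_j, \qquad
& \sum_{\beta \in \Rm} z_{i,j,\bm{k}}^{(\beta)} \le \sigma_{j,\bm{k}} \; .
\label{eq:U5}
\end{align}
These are the constraints of~\cite{FSBG}, apart from the repair
in~(\ref{eq:U5}) which is discussed in Section~\ref{sec:zero}.

\begin{theorem}
\label{thm:main}
For every finite ring $\R$ and every parity-check matrix $\cH$ over $\R$, we
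have $\bar{\cU} = \bar{\cQ}$. Consequently, LP decoding over $\cU$ and LP
decoding over $\cQ$ are equivalent.
\end{theorem}

\begin{IEEEproof}
\begin{enumerate}
\item
Let $(\bm{f},\bm{w}) \in \cQ$. For each $j \in \cJ$, draw $\bm{b}$ according to
$\bm{w}_j$ and set
\[
\sigma_{j,\bm{k}} = \Pr\big( \bm{\kappa}_j(\bm{b}) = \bm{k} \big) \; , \qquad
z_{i,j,\bm{k}}^{(\beta)} =
\Pr\big( \bm{\kappa}_j(\bm{b}) = \bm{k}, \; b_i = \beta \big) \; .
\]
By~(\ref{eq:type}), summing over $\bm{k} \in \cT_j$ gives~(\ref{eq:U1})
and~(\ref{eq:U2}). Constraint~(\ref{eq:U4}) is immediate, and~(\ref{eq:U5})
holds because the events $b_i = \beta$ are disjoint for distinct $\beta$. Of
the events whose probabilities are summed in~(\ref{eq:U3}), exactly $k_\alpha$
occur if $\bm{b}$ has type $\bm{k}$, and none occurs otherwise. Taking
expectations gives~(\ref{eq:U3}). Hence $\bm{f} \in \bar{\cU}$.

\item
Let $(\bm{f},\bm{\sigma},\bm{z}) \in \cU$, and fix $j \in \cJ$.
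By~(\ref{eq:U4}) and~(\ref{eq:U5}), each $\sigma_{j,\bm{k}}$ is nonnegative, and
if it is zero then so are all the $z_{i,j,\bm{k}}^{(\beta)}$. For a type
$\bm{k}$ with $\sigma_{j,\bm{k}} > 0$, and for $i \in \cI_j$, put
\[
x_i^{(\beta)} = \frac{z_{i,j,\bm{k}}^{(\beta)}}{\sigma_{j,\bm{k}}}
\quad (\beta \in \Rm) \; , \qquad
x_i^{(0)} = 1 - \sum_{\beta \in \Rm} x_i^{(\beta)} \; .
\]
By~(\ref{eq:U3})--(\ref{eq:U5}), $\bm{x}$ is a nonnegative solution of the
system
\[
\sum_{\beta \in \R} x_i^{(\beta)} = 1 \quad (i \in \cI_j) \; , \qquad
- \sum_{(i,\beta) \,:\, \beta \cH_{j,i} = \alpha} x_i^{(\beta)} = - k_\alpha
\quad (\alpha \in \Rm) \; .
\]
Each unknown occurs in one equation of the first group and in at most one of
the second, so the matrix of this system is of incidence type. By the first
group, the nonnegative solutions are bounded, and each integral one selects a
single symbol $b_i$ for every $i \in \cI_j$. By the second group, the selected
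word has type $\bm{k}$, so it lies in $\cC_j$ by~(\ref{eq:type}).

Proposition~\ref{prop:round} therefore gives a distribution $\bm{p}_{\bm{k}}$
on $\cC_j$ under which $\Pr(b_i = \beta) = x_i^{(\beta)}$. Set
\[
\bm{w}_j = \sum_{\bm{k} \,:\, \sigma_{j,\bm{k}} > 0}
\sigma_{j,\bm{k}} \, \bm{p}_{\bm{k}} \; .
\]
This is a distribution on $\cC_j$ by~(\ref{eq:U2}). Under it,
$\Pr(b_i = \beta) = \sum_{\bm{k}} z_{i,j,\bm{k}}^{(\beta)} = f_i^{(\beta)}$ for
all $i \in \cI_j$ and $\beta \in \Rm$, by~(\ref{eq:U1}). As $j$ was arbitrary,
$\bm{f} \in \bar{\cQ}$.
\end{enumerate}
\end{IEEEproof}

The next example shows that the Birkhoff--von Neumann theorem is a special case
of Theorem~\ref{thm:main}. This is why we have not quoted it in the proof.

\begin{example}
\label{ex:birkhoff}
Let $X$ be a doubly stochastic $N \times N$ matrix, $N \ge 2$. Let
$e_1,\ldots,e_N$ be a basis of $\R = \mathrm{GF}(2^N)$ over $\mathrm{GF}(2)$,
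let $e$ be their sum, and let $\cH$ be the all-one row of length $N+1$. Put
$f_i^{(e_l)} = X_{i,l}$ for $i,l \le N$, put $f_{N+1}^{(e)} = 1$, and set the
other symbol variables to zero. Giving weight one to the type of
$(e_1,\ldots,e_N,e)$ shows that $\bm{f} \in \bar{\cU}$. A sequence of $N$ basis
vectors has sum $e$ only if each occurs once. Hence the distribution supplied
by Theorem~\ref{thm:main} writes $X$ as a convex combination of permutation
matrices.
\end{example}

\subsection{Parity-Check Matrices with Zero Divisors}
\label{sec:zero}

As printed in~\cite{FSBG}, the sum in~(\ref{eq:U5}) runs only over those $\beta$
with $\beta \cH_{j,i} \ne 0$. Denote the resulting set by $\cU'$, so that
$\cU \subseteq \cU'$. If no nonzero entry of $\cH$ is a zero divisor, and in
particular if $\R$ is a field, then $\cU' = \cU$ and Theorem~\ref{thm:main} is
exactly the printed statement. In general the omitted terms are needed.

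\begin{example}
Take $\R = \mathbb{Z}_4$ and $\cH = (2 \;\; 2)$. Set $\sigma_{1,\bm{0}} = 1$ and
$f_1^{(2)} = z_{1,1,\bm{0}}^{(2)} = t$, with all other variables zero. Since
$2 \cdot 2 = 0$, this point lies in $\cU'$ for every $t \ge 0$. For $t > 1$,
however, $\bm{f} \notin \bar{\cQ}$.
\end{example}

The bound $z_{i,j,\bm{k}}^{(\beta)} \le \sigma_{j,\bm{k}}$ is listed
in~\cite{FSBG} as a consequence of the constraints, which suggests
that~(\ref{eq:U5}) is the intended form. The following proposition, proved in
the Appendix, settles the printed form as well.

\begin{proposition}
\label{prop:printed}
The set $\bar{\cQ}$ consists of those $\bm{f} \in \bar{\cU}'$ which satisfy
\begin{equation}
\forall j \in \cJ, \; \forall i \in \cI_j, \qquad
\sum_{\beta \in \Rm} f_i^{(\beta)} \le 1 \; .
\label{eq:simplex}
\end{equation}
In particular, $\bar{\cU}' = \bar{\cQ}$ if and only if~(\ref{eq:simplex}) holds
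throughout $\cU'$.
\end{proposition}

\section{Cascaded Polytope Representation}
\label{sec:cascaded}

The second equivalence in~\cite{FSBG}, Theorem~9.5 there, is proved by way of
graph-cover pseudocodewords and a closure argument. Statements of this kind can
also be obtained by decomposing a trellis flow into paths, as
in~\cite[Appendix~B.4]{Apte}. Here we derive it from
Proposition~\ref{prop:round}.

Checks with $d_j \le 3$ are left unchanged. A check with $d = d_j \ge 4$ and
$\cI_j = \{i_1,\ldots,i_d\}$ receives its own new symbols
$\chi_1,\ldots,\chi_{d-3}$, and is replaced by the $d-2$ checks
\begin{equation}
\begin{aligned}
b_{i_1}\cH_{j,i_1} + b_{i_2}\cH_{j,i_2} + \chi_1 &= 0 \; , \\
-\chi_{\ell-1} + b_{i_{\ell+1}}\cH_{j,i_{\ell+1}} + \chi_\ell &= 0
\qquad (2 \le \ell \le d-3) \; , \\
-\chi_{d-3} + b_{i_{d-1}}\cH_{j,i_{d-1}} + b_{i_d}\cH_{j,i_d} &= 0 \; .
\end{aligned}
\label{eq:cascade}
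\end{equation}
These equations add up to the original check, so every solution has
$\bm{b} \in \cC_j$. Conversely, for $\bm{b} \in \cC_j$ the first $d-3$ equations
determine the new symbols, and the last equation then holds. Let $\cS$ be the
polytope~(\ref{eq:Q1})--(\ref{eq:Q2}) of the enlarged system of checks, and let
$\bar{\cS}$ be its projection onto the original symbol variables.

\begin{theorem}
For every finite ring $\R$ and every parity-check matrix $\cH$ over $\R$, we
have $\bar{\cS} = \bar{\cQ}$.
\end{theorem}

\begin{IEEEproof}
Different rows of $\cH$ share no auxiliary variables, so it suffices to treat
one row $j$ with $d = d_j \ge 4$.
\begin{enumerate}
\item
Given a point of $\cQ$, draw $\bm{b}$ according to $\bm{w}_j$ and extend it to a
solution of~(\ref{eq:cascade}). The distributions of the individual symbols,
and of the triple of symbols in each equation,
satisfy~(\ref{eq:Q1})--(\ref{eq:Q2}) for the new checks. Hence
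$\bar{\cQ} \subseteq \bar{\cS}$.

\item
Given a point of $\cS$, let $\bm{x}_\ell = (x_{\ell,\bm{g}})$ be the
distribution which it assigns to the triples $\bm{g}$ solving the $\ell$-th
equation of~(\ref{eq:cascade}). By~(\ref{eq:Q2}), each nonzero value of
$\chi_\ell$ has the same probability under $\bm{x}_\ell$ as under
$\bm{x}_{\ell+1}$, and therefore so does the value zero. Thus
\[
\sum_{\bm{g}} x_{1,\bm{g}} = 1 \; , \qquad
\sum_{\bm{g} \,:\, \chi_\ell = \gamma} x_{\ell+1,\bm{g}}
- \sum_{\bm{g} \,:\, \chi_\ell = \gamma} x_{\ell,\bm{g}} = 0
\quad (1 \le \ell \le d-3, \; \gamma \in \R) \; .
\]
The matrix of this system is of incidence type. Summing over $\gamma$ shows
that in any solution each $\bm{x}_\ell$ has total one. So the nonnegative
solutions are bounded, and each integral one selects a single triple for every
$\ell$. Consecutive triples agree on their common symbol, so together they
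solve~(\ref{eq:cascade}).

Proposition~\ref{prop:round} now gives a random solution of~(\ref{eq:cascade})
whose $\ell$-th triple has distribution $\bm{x}_\ell$. Its part $\bm{b}$ lies in
$\cC_j$. Each $b_i$ belongs to one of the triples, so
$\Pr(b_i = \beta) = f_i^{(\beta)}$ for $\beta \in \Rm$. Hence
$\bar{\cS} \subseteq \bar{\cQ}$.
\end{enumerate}
\end{IEEEproof}

\section{Future Research}
\label{sec:future}

Both representations are built from systems of incidence type, and the cascaded
one uses $O(d_j q^2)$ variables for check $j$ over a field.
Proposition~\ref{prop:round} applies to any bounded system of this kind. One
may therefore ask whether such a system can describe the convex hull of a local
code with a number of variables which grows more slowly in $q$.

\appendix

\subsection*{Proof of Proposition~\ref{prop:printed}}

\begin{IEEEproof}
\begin{enumerate}
\item
By Theorem~\ref{thm:main}, $\bar{\cQ} = \bar{\cU} \subseteq \bar{\cU}'$. Every
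point of $\bar{\cQ}$ satisfies~(\ref{eq:simplex}), by~(\ref{eq:Q1})
and~(\ref{eq:Q2}).

\item
Let $(\bm{f},\bm{\sigma},\bm{z}) \in \cU'$ satisfy~(\ref{eq:simplex}), and note
that $\bm{f}$ is nonnegative on every $\cI_j$. Fix $j \in \cJ$ and
$i \in \cI_j$, and define
\[
Z = \{ \beta \in \Rm : \beta \cH_{j,i} = 0 \} \; , \qquad
s_{\bm{k}} = \sigma_{j,\bm{k}}
- \sum_{\beta \in \Rm \setminus Z} z_{i,j,\bm{k}}^{(\beta)} \; , \qquad
s = \sum_{\bm{k} \in \cT_j} s_{\bm{k}} \; .
\]
The printed constraint says that $s_{\bm{k}} \ge 0$. By~(\ref{eq:U1}),
(\ref{eq:U2}) and~(\ref{eq:simplex}),
\[
s = 1 - \sum_{\beta \in \Rm \setminus Z} f_i^{(\beta)}
\; \ge \; \sum_{\beta \in Z} f_i^{(\beta)} \; .
\]
For $\beta \in Z$, replace $z_{i,j,\bm{k}}^{(\beta)}$ by
$s_{\bm{k}} f_i^{(\beta)} / s$. (If $s = 0$, then $f_i^{(\beta)} = 0$ for
$\beta \in Z$, and we use the value zero.) The new values are nonnegative and
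do not occur in~(\ref{eq:U3}). Their sum over $\bm{k}$ is $f_i^{(\beta)}$, which
preserves~(\ref{eq:U1}). Their sum over $\beta \in Z$ is at most $s_{\bm{k}}$,
which gives~(\ref{eq:U5}). Doing this for all $j$ and $i$ produces a point of
$\cU$ with the same $\bm{f}$, so $\bm{f} \in \bar{\cQ}$ by
Theorem~\ref{thm:main}.
\end{enumerate}
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Feldman}
J. Feldman, M. J. Wainwright, and D. R. Karger,
``Using linear programming to decode binary linear codes,''
\emph{IEEE Transactions on Information Theory}, vol.~51, no.~3,
pp.~954--972, 2005.

\bibitem{Yannakakis}
M. Yannakakis,
``Expressing combinatorial optimization problems by linear programs,''
\emph{Journal of Computer and System Sciences}, vol.~43, no.~3,
pp.~441--466, 1991.

\bibitem{FSBG}
M. F. Flanagan, V. Skachek, E. Byrne, and M. Greferath,
``Linear-programming decoding of nonbinary linear codes,''
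arXiv:0804.4384, 2008.

\bibitem{SFBG}
V. Skachek, M. F. Flanagan, E. Byrne, and M. Greferath,
``Polytope representations for linear-programming decoding of non-binary
linear codes,'' arXiv:0712.4075, 2007.

\bibitem{Balas}
E. Balas,
``Disjunctive programming: Properties of the convex hull of feasible points,''
\emph{Discrete Applied Mathematics}, vol.~89, pp.~3--44, 1998.

\bibitem{HK}
A. J. Hoffman and J. B. Kruskal,
``Integral boundary points of convex polyhedra,''
in \emph{Linear Inequalities and Related Systems}, Princeton University Press,
pp.~223--246, 1956.

\bibitem{Schrijver-LP}
A. Schrijver, \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Birkhoff}
G. Birkhoff, ``Tres observaciones sobre el \'algebra lineal,''
\emph{Univ. Nac. Tucum\'an, Revista A}, vol.~5, pp.~147--151, 1946.

\bibitem{LD}
X. Liu and S. C. Draper, ``LP-decodable multipermutation codes,''
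arXiv:1409.7408, 2014.

\bibitem{Hurlbert}
G. Hurlbert, ``A short proof of the Birkhoff--von Neumann theorem,'' preprint.

\bibitem{Koehl}
P. Koehl, ``Extreme points of general transportation polytopes,''
arXiv:2404.16791, 2024.

\bibitem{Schrijver-CO}
A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{BTV}
D. Bertsimas, C. Teo, and R. Vohra,
``On dependent randomized rounding algorithms,''
\emph{Operations Research Letters}, vol.~24, no.~3, pp.~105--114, 1999.

\bibitem{BS}
A. B\"armann and O. Schneider,
``Set characterizations and convex extensions for geometric convex-hull
proofs,'' arXiv:2101.09267, 2021.

\bibitem{EG}
J. Edmonds and R. Giles,
``A min-max relation for submodular functions on graphs,''
\emph{Annals of Discrete Mathematics}, vol.~1, pp.~185--204, 1977.

\bibitem{Apte}
A. Apte, S. Chakrabarti, A. Gu, S. P. Jordan, O. Parekh, R. Shaydulin,
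J. Watkins, N. Yosri, and A. Zalcman,
``Cycle codes and decoded quantum interferometry,'' arXiv:2609.40036, 2026.

\end{thebibliography}
\end{document}
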